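\documentclass[reqno,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30truemm]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\upshape(\roman*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\MC}[1]{\mathcal{#1}}
\newcommand{\MB}[1]{\mathbb{#1}}
\newcommand{\DC}[1]{C_{#1}[\overline{K_2}]}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lcm}{lcm}

\title{Walk-regular and regular graphs that admit perfect state transfer in Grover walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all connected walk-regular graphs that admit perfect state transfer in Grover walks.
They are $K_2$, the even cycles, and the doubled cycles $\DC{l}$ with $4 \nmid l$.
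This settles the problem for vertex-transitive graphs, Cayley graphs over arbitrary finite groups, distance-regular graphs and strongly walk-regular graphs.
We then drop walk-regularity.
Any graph in which perfect state transfer occurs from every vertex has minimum degree at most $4$, and the connected regular ones are again the graphs above.
For a single pair of vertices in a regular graph, odd valency $k \geq 3$ remains impossible, but the bound $4$ fails:
we construct an infinite family of $12$-regular graphs that admit perfect state transfer.
The classifications rest on a trace identity obtained by Galois conjugation and on counting walks of length $4$.
\vspace{8pt} \\
{\it Keywords:} perfect state transfer, Grover walk, walk-regular graph, Cayley graph \\
{\it MSC 2020 subject classifications:} 05C50; 81Q99
\end{abstract}

\section{Introduction}

A quantum walk on a graph can carry a state from one vertex to another without any loss.
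This phenomenon is called perfect state transfer, and it is of interest as a way of sending quantum information through a network~\cite{CDEL}.
Its continuous time theory is surveyed in~\cite{G}.
The present paper concerns the Grover walk, which runs in discrete time.
For this walk the problem has been treated one class of graphs at a time, and Table~\ref{tab:prev} lists the works closest to ours.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|}
\hline
Graphs & Ref. \\ \hline \hline
A family of $4$-regular circulant graphs & \cite{Z} \\ \hline
Regular complete multipartite graphs & \cite{KS} \\ \hline
Circulant graphs with valency at most $4$ & \cite{KY} \\ \hline
Strongly regular graphs & \cite{GS, KSYY} \\ \hline
Strongly walk-regular graphs (necessary condition) & \cite{KSYY} \\ \hline
Distance-regular graphs that are integral or have diameter at most $3$ & \cite{BB1} \\ \hline
Cayley graphs over dihedral groups & \cite{BBC} \\ \hline
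Normal Cayley graphs (spectral criterion) & \cite{BB2} \\ \hline
Cayley graphs over abelian groups & \cite{BB3} \\ \hline
\end{tabular}
\caption{Classes of regular graphs studied earlier} \label{tab:prev}
\end{table}

Our starting point is the theorem of Kubota and Yoshino~\cite{KY}, who built on Zhan's examples~\cite{Z} and classified the circulant graphs of valency at most $4$ that admit perfect state transfer.
The strongest extension known to us is due to Bhakta and Bhattacharjya~\cite{BB3}.
They proved that a Cayley graph admitting perfect state transfer has valency $1$, $2$ or $4$, and they completed the classification for abelian groups.
We ask how much of this remains true when no group acts on the graph.

We first fix notation.
All graphs are finite and simple, and have no isolated vertices.
Let $\G = (V,E)$ be a graph with adjacency matrix $A$, and let $\MC{A}$ be the set of ordered pairs of adjacent vertices.
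For $a = (x,y) \in \MC{A}$, put $t(a) = y$ and $a^{-1} = (y,x)$.
The \emph{Grover walk} on $\G$ is given by the unitary matrix
\[ U = R(2d^*d - I), \qquad \text{where} \quad d_{x,a} = \frac{\delta_{x,t(a)}}{\sqrt{\deg x}}, \quad R_{a,b} = \delta_{a,b^{-1}} \qquad (x \in V,\ a,b \in \MC{A}). \]
The standard basis vectors of $\MB{C}^V$ are written $e_x$.

\begin{defi}
Let $x,y$ be distinct vertices and $\tau$ a positive integer.
\emph{Perfect state transfer occurs from $x$ to $y$ at time $\tau$} if $U^\tau d^* e_x = \gamma d^* e_y$ for some $\gamma \in \MB{C}$ with $|\gamma| = 1$.
If this happens for some $x$, $y$ and $\tau$, then $\G$ \emph{admits perfect state transfer}.
\end{defi}

A graph is \emph{walk-regular} if every power of $A$ has constant diagonal~\cite{GM}.
Such a graph is regular, and all vertex-transitive graphs and all distance-regular graphs are walk-regular.
Two distinct vertices are \emph{twins} if they have the same neighbors.
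For $l \geq 3$, the \emph{doubled cycle} $\DC{l}$ has vertex set $\MB{Z}_l \times \{0,1\}$, and $(i,\alpha)$ is adjacent to $(j,\beta)$ when $i - j = \pm 1$.
Our first main theorem is the following classification.

\begin{thm} \label{M1}
Let $\G$ be a connected walk-regular graph, and let $x,y$ be distinct vertices.
Perfect state transfer occurs from $x$ to $y$ at minimum time $\tau$ if and only if one of the following holds.
\begin{enumerate}
\item $\G \cong K_2$ and $\tau = 1$.
\item $\G \cong C_{2l}$ with $l \geq 2$, the vertices $x,y$ are antipodal, and $\tau = l$.
\item $\G \cong \DC{l}$ with $l \geq 3$ and $4 \nmid l$, the vertices $x,y$ are twins, and $\tau = \lcm(2,l)$.
\end{enumerate}
In particular, this is the complete list among connected vertex-transitive graphs, and among connected Cayley graphs over arbitrary finite groups.
\end{thm}

The graphs in (iii) are the $4$-regular circulant graphs found in \cite{Z,KY}, so no new example appears in the larger class.
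Distance-regular and strongly walk-regular graphs are treated in Corollary~\ref{cor:drg}.

If a vertex-transitive graph admits perfect state transfer, then it occurs from every vertex.
The second main theorem assumes only this property.

\begin{thm} \label{M2}
Let $\G$ be a connected graph in which perfect state transfer occurs from every vertex, at a time that may depend on the vertex.
Then the minimum degree of $\G$ is at most $4$.
If $\G$ is regular, then it is one of the graphs in Theorem~\ref{M1}.
\end{thm}

The bound $4$ is attained by the doubled cycles.
These two theorems suggest that the same list might hold for all connected regular graphs.
The third main theorem shows that this is true for odd valency and false in general.

\begin{thm} \label{M3}
The following hold.
\begin{enumerate}
\item No regular graph with odd valency $k \geq 3$ admits perfect state transfer.
\item For every odd $l \geq 5$, there is a connected $12$-regular graph on $12l$ vertices in which perfect state transfer occurs between two vertices at minimum time $2l$.
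\end{enumerate}
\end{thm}

Let us compare these results with earlier work.
The proofs in~\cite{BB3} combine an inequality between trace and rank with two consequences of transitivity:
the transfer pairs off all the vertices at one time, and all pairs have equally many common neighbors.
Both hold in every vertex-transitive graph, so that special case of Theorem~\ref{M1} is close to their work.
Neither is available in advance under the hypotheses of Theorems~\ref{M1} and~\ref{M2}.
We use instead an exact identity between traces (Lemma~\ref{lem:trace}), which involves only walks of length at most $4$ however large $\tau$ is.
It comes from the Galois group of a cyclotomic field, a tool that Kubota, Sekido and Yoshino~\cite{KSY} applied to periodic Grover walks.
Theorem~\ref{M3}~(i) was proved for $3$-regular circulant graphs in~\cite{KY} and for Cayley graphs in~\cite{BB3}, and our proof is the argument of~\cite{BB3} carried out at a single vertex.
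We know of no earlier regular example of valency greater than $4$.

\section{Preliminaries}

The \emph{discriminant} of $\G$ is $P = dRd^* = D^{-1/2} A D^{-1/2}$, where $D$ is the diagonal matrix of degrees.
It is symmetric and similar to the rational stochastic matrix $D^{-1}A$, so its eigenvalues lie in $[-1,1]$.
If $\G$ is $k$-regular, then $P = A/k$.
Write $P = \sum_\lambda \lambda E_\lambda$ for the spectral decomposition, and put
\[ \Theta(x) = \{ \lambda \mid E_\lambda e_x \neq 0 \} \]
for $x \in V$.
Let $T_j$ be the Chebyshev polynomial determined by $T_j(\cos\theta) = \cos j\theta$.
We shall often use
\[ T_2(t) = 2t^2 - 1, \qquad T_4(t) = 8t^4 - 8t^2 + 1. \]
The next result is all that we need to know about the matrix $U$.

\begin{thm}[Theorem~6.5 in \cite{KY}, Remark~3.6 in \cite{GS}] \label{pst}
Let $x,y$ be distinct vertices of a graph.
Perfect state transfer occurs from $x$ to $y$ at time $\tau$ if and only if $T_\tau(P) e_x = e_y$.
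In this case, $T_\tau(\lambda) = \pm 1$ for every $\lambda \in \Theta(x)$.
\end{thm}

In~\cite{KY} the condition reads $T_\tau(P)e_x = \pm e_y$.
The sign is $+$ because $T_\tau(P)$ is symmetric and fixes the positive vector $(\sqrt{\deg u})_{u \in V}$.

The following two lemmas express the hypotheses of Theorems~\ref{M1} and~\ref{M2} in terms of the whole matrix $T_\tau(P)$.

\begin{lem} \label{lem:wr}
If perfect state transfer occurs at time $\tau$ in a walk-regular graph, then $T_\tau(P)^2 = I$.
\end{lem}

\begin{proof}
Each $E_\lambda$ is a polynomial in $A$, so each of its diagonal entries equals $\tr(E_\lambda)/|V| > 0$.
Hence $\Theta(x)$ contains every eigenvalue of $P$ for every vertex $x$, and Theorem~\ref{pst} applies.
\end{proof}

\begin{lem} \label{lem:perm}
If perfect state transfer occurs from every vertex of a graph, then $T_\tau(P)$ is a permutation matrix other than $I$ for some $\tau$.
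\end{lem}

\begin{proof}
For each $x \in V$, choose $\tau_x$ and $x' \neq x$ with $T_{\tau_x}(P)e_x = e_{x'}$.
For $\lambda \in \Theta(x)$ we have $T_{\tau_x}(\lambda) = \pm 1$, and hence $T_{j\tau_x}(\lambda) = T_j(T_{\tau_x}(\lambda)) = T_{\tau_x}(\lambda)^j$.
Thus $T_{j\tau_x}(P)e_x$ equals $e_{x'}$ for odd $j$ and $e_x$ for even $j$.

Let $\tau$ be the least common multiple of all the $\tau_x$.
Every column of the symmetric matrix $T_\tau(P)$ is a standard basis vector, so it is a permutation matrix.
It differs from $I$ because $\tau/\tau_x$ is odd for some $x$.
\end{proof}

\section{Cycle graphs and doubled cycles}

We begin with the graphs that appear in the classification.
A connected regular graph of valency at most $2$ is $K_2$ or a cycle.
In $K_2$ we have $Pe_x = e_y$, so perfect state transfer occurs at time $1$.
The next lemma is known (see \cite{Z,KY}), and we include its short proof.

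\begin{lem} \label{lem:list}
Let $x,y$ be distinct vertices.
\begin{enumerate}
\item In $C_n$, perfect state transfer occurs from $x$ to $y$ at time $\tau$ if and only if $n$ is even, $x$ and $y$ are antipodal, and $\tau$ is an odd multiple of $n/2$.
\item In $\DC{l}$, it occurs if and only if $\{x,y\} = \{(i,0),(i,1)\}$ for some $i$, $l \mid \tau$, and $\tau \equiv 2 \pmod 4$.
Such a time exists exactly when $4 \nmid l$, and then the least one is $\lcm(2,l)$.
\end{enumerate}
\end{lem}

\begin{proof}
In $C_n$ with vertex set $\MB{Z}_n$, the recurrence $T_{j+1}(t) = 2tT_j(t) - T_{j-1}(t)$ gives $T_\tau(P)e_i = \frac12(e_{i+\tau} + e_{i-\tau})$.
This proves (i).

In $\DC{l}$, put $s_i = e_{(i,0)} + e_{(i,1)}$ and $w_i = e_{(i,0)} - e_{(i,1)}$.
These vectors form a basis, and they satisfy $Ps_i = \frac12(s_{i+1} + s_{i-1})$ and $Pw_i = 0$.
By symmetry we may take $x = (i,0)$.
Then
\[ 2T_\tau(P) e_x = \tfrac12 (s_{i+\tau} + s_{i-\tau}) + T_\tau(0) w_i. \]
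Since $2e_y = s_j \pm w_j$ for some $j$ and $y \neq x$, the right-hand side equals $2e_y$ if and only if $y = (i,1)$, $l \mid \tau$ and $T_\tau(0) = -1$.
The last condition means $\tau \equiv 2 \pmod 4$.
\end{proof}

\section{Regular graphs with odd valency}

Odd valency can be excluded by looking only at the eigenvalues in $\Theta(x)$.

\begin{proof}[Proof of Theorem~\ref{M3}~\textup{(i)}]
Suppose that $T_\tau(P)e_x = e_y$ with $x \neq y$ in a $k$-regular graph, where $k \geq 3$ is odd.
Let $\lambda \in \Theta(x)$.
By Theorem~\ref{pst}, $2\lambda$ is a sum of two roots of unity, and $k\lambda$ is an eigenvalue of $A$.
Hence $\lambda = k\lambda - \frac{k-1}{2} \cdot 2\lambda$ is an algebraic integer.
Its conjugates are eigenvalues of the rational matrix $P$, so they lie in $[-1,1]$.
If $\lambda \neq 0$, their product is a nonzero integer, which forces $\lambda = \pm 1$.

Thus $\Theta(x) \subset \{0, \pm 1\}$.
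On this set $T_\tau$ agrees with one of $T_0$, $T_1$, $T_2$, and so $e_y$ is one of $e_x$, $Pe_x$, $T_2(P)e_x$.
However, $x \neq y$, the vector $Pe_x$ has $k$ nonzero entries, and the $x$-entry of $T_2(P)e_x$ is $\frac2k - 1 < 0$.
This is a contradiction.
\end{proof}

\section{Trace identities}

In this section we prove the identities on which both classifications depend.
The graph need not be regular.

\begin{lem} \label{lem:trace}
Let $P$ be the discriminant of a graph, and let $\tau$ be a positive integer such that $Z = T_\tau(P)$ satisfies $Z^2 = I$.
Then
\begin{equation} \label{eq:tr1}
\tr T_2(P) = \tr \bigl( Z\, T_s(P) \bigr), \qquad \text{where} \quad
s = \begin{cases}
1 & \text{if $\tau$ is odd,} \\
2 & \text{if $\tau \equiv 0 \pmod 4$,} \\
4 & \text{if $\tau \equiv 2 \pmod 4$.}
\end{cases}
\end{equation}
If $\tau \equiv 2 \pmod 4$, then we also have
\begin{equation} \label{eq:tr2}
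\tr T_4(P) = \tr \bigl( Z\, T_2(P) \bigr).
\end{equation}
\end{lem}

\begin{proof}
List the eigenvalues of $P$, with multiplicity, as $\lambda_i = \frac12(\xi_i + \xi_i^{-1})$ with $|\xi_i| = 1$.
Since $Z^2 = I$, we have $T_\tau(\lambda_i) = \xi_i^{\tau} = \xi_i^{-\tau} = \pm 1$.
Put
\[ m_j = \tr T_j(P) = \frac12 \sum_i (\xi_i^{j} + \xi_i^{-j}). \]
Then $m_j$ depends only on $j$ modulo $2\tau$, and $\tr(Z\,T_j(P)) = m_{\tau + j}$.
Moreover, $m_j$ is rational because $P$ is similar to a rational matrix.

Let $r$ be a positive integer coprime to $\tau$.
The $\tau$-th cyclotomic field has an automorphism that raises every $\tau$-th root of unity to its $r$-th power.
Each $\xi_i^2$ is such a root, so this automorphism sends $m_{2j}$ to $m_{2jr}$.
As it fixes rational numbers, we obtain
\begin{equation} \label{eq:galois}
m_{2j} = m_{2jr}.
\end{equation}

We take $r = (\tau + s)/2$.
A common divisor of $r$ and $\tau$ divides $s$, and $r$ is odd when $s \in \{2,4\}$.
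Hence $r$ is coprime to $\tau$, and \eqref{eq:galois} gives $m_2 = m_{\tau+s}$.
This is~\eqref{eq:tr1}.
If $\tau \equiv 2 \pmod 4$, then $(\tau+2) r = \tau r + \tau + 4 \equiv 4 \pmod{2\tau}$.
Thus \eqref{eq:galois} also gives $m_{\tau+2} = m_4$, which is~\eqref{eq:tr2}.
\end{proof}

\section{Walk-regular graphs}

In this section we prove Theorem~\ref{M1}.
We first show that, apart from $K_2$ and cycles, the two vertices must be twins in a $4$-regular graph.
We then show that every vertex has a twin.

\subsection{Twins and valency}

\begin{lem} \label{lem:twin}
Let $\G$ be a walk-regular graph with valency $k \geq 4$.
If perfect state transfer occurs from $x$ to $y$ at time $\tau$, then $\tau \equiv 2 \pmod 4$, the vertices $x$ and $y$ are twins, and
\begin{equation} \label{eq:A4}
(A^4)_{x,x} = \frac{k^3(10-k)}{8}.
\end{equation}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:wr}, we may apply Lemma~\ref{lem:trace} to $Z = T_\tau(P)$.
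All matrices in \eqref{eq:tr1} and \eqref{eq:tr2} are polynomials in $A$, so they have constant diagonal, and we may replace traces by $(x,x)$-entries.
Since $Z$ is symmetric and $Ze_x = e_y$, we have $(Z\,T_j(P))_{x,x} = T_j(P)_{x,y}$.
Thus \eqref{eq:tr1} becomes
\[ T_s(P)_{x,y} = T_2(P)_{x,x} = \frac2k - 1 < 0. \]
The off-diagonal entries of $T_1(P)$ and $T_2(P)$ are nonnegative.
Hence $s = 4$, that is, $\tau \equiv 2 \pmod 4$.
Let $c = (A^2)_{x,y}$ be the number of common neighbors of $x$ and $y$.
Now \eqref{eq:tr1} and \eqref{eq:tr2} read
\begin{align}
T_4(P)_{x,y} &= T_2(P)_{x,x} = \frac2k - 1, \label{eq:loc1} \\
T_4(P)_{x,x} &= T_2(P)_{x,y} = \frac{2c}{k^2}. \label{eq:loc2}
\end{align}

Put $w = e_x - e_y$.
The diagonal entries at $y$ equal those at $x$, so \eqref{eq:loc1} and \eqref{eq:loc2} give $w^\top (T_4(P) + T_2(P)) w = 0$.
Since $T_4(t) + T_2(t) = 8t^4 - 6t^2$, this means
\[ \|A^2 w\|^2 = \tfrac34 k^2 \|Aw\|^2. \]
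The vector $Aw$ has $k-c$ entries equal to $1$, has $k-c$ entries equal to $-1$, and vanishes elsewhere.
Therefore every entry of $A^2w$ has absolute value at most $k-c$, and these absolute values sum to at most $2k(k-c)$.
It follows that
\[ \tfrac32 k^2 (k-c) = \|A^2w\|^2 \leq 2k(k-c)^2. \]
Suppose that $c < k$.
Then this inequality gives $c \leq k/4$.
As $(A^4)_{x,y} > 0$ whenever $c > 0$, we obtain
\[ T_4(P)_{x,y} = \frac{8(A^4)_{x,y}}{k^4} - \frac{8c}{k^2} > -\frac2k \geq \frac2k - 1, \]
which contradicts~\eqref{eq:loc1}.
Hence $c = k$, and $x$ and $y$ are twins.
Finally, \eqref{eq:loc2} becomes $8(A^4)_{x,x}/k^4 - 8/k + 1 = 2/k$, which is~\eqref{eq:A4}.
\end{proof}

\begin{lem} \label{lem:four}
Under the assumptions of Lemma~\ref{lem:twin}, if $\G$ is connected, then $k = 4$.
\end{lem}

\begin{proof}
The entries of $A^2e_x$ sum to $k^2 > 2k$, and those at $x$ and $y$ equal $k$.
Hence $(A^4)_{x,x} = \|A^2e_x\|^2 > 2k^2$.
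By~\eqref{eq:A4} we get $k(10-k) > 16$, so $k < 8$.
In view of Theorem~\ref{M3}~(i), it remains to exclude $k = 6$.

Suppose that $k = 6$, so that $2P = A/3$.
Write $\tau = 2N$ with $N$ odd.
Let $S$ be the integer polynomial of degree $N-1$ with $S(2\cos\theta) = \sin N\theta / \sin\theta$, and note that $S(0) = \pm 1$.
Put
\[ v = e_x + e_y, \qquad f = 3^{N-1} S(A/3) v. \]
Then $f$ is the sum of $\pm 3^{N-1} v$ and an integer combination of the vectors $A^j v = 2A^j e_x$ with $j \geq 1$.
So $f$ is an integer vector whose entries are odd at $x$ and $y$ and even elsewhere.

On the other hand, $T_\tau(P) v = v$ by Lemma~\ref{lem:wr}.
Thus $v$ is a sum of eigenvectors of $P$ whose eigenvalues $\cos\theta$ satisfy $\sin N\theta = 0$.
The matrix $S(2P)$ annihilates all of them except those with eigenvalue $\pm 1$.
In a connected regular graph, an eigenvector of $P$ for $1$ is constant, and an eigenvector for $-1$ takes opposite values at adjacent vertices.
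Hence $f$ takes the same value at both ends of any walk of length $2$.
Some walk of length $2$ from $x$ ends outside $\{x,y\}$, and this contradicts the parities found above.
\end{proof}

\subsection{Proof of Theorem~\ref{M1}}

For $k=4$, the right-hand side of \eqref{eq:A4} is $48$.
This number and one pair of twins determine the structure of the graph.

\begin{lem} \label{lem:spread}
Let $\G$ be a connected $4$-regular graph with $(A^4)_{u,u} = 48$ for every vertex $u$.
If $\G$ has a pair of twins, then its vertex set is partitioned into pairs of twins.
\end{lem}

\begin{proof}
The entries of $A^2e_u$ sum to $16$, and they equal $4$ at $u$ and at each twin of $u$.
Since $\|A^2e_u\|^2 = 48$, no vertex has two twins.
By connectivity, it suffices to show that if $x$ has a twin $y$, then every neighbor of $x$ has a twin.

Let $L$ be the neighborhood of $x$, and let $c_u = (A^2)_{x,u}$ be the number of neighbors of $u$ in $L$.
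From $\|A^2e_x\|^2 = 48$ we get
\begin{equation} \label{eq:16}
\sum_{u \neq x,y} c_u^2 = 16.
\end{equation}
Let $a \in L$, and let $x,y,p,q$ be its neighbors.
Then $A^2e_a = 2Ae_x + Ae_p + Ae_q$, so
\[ 48 = \|A^2e_a\|^2 = 24 + 4(c_p + c_q) + 2(A^2)_{p,q}. \]
Since $(A^2)_{p,q} \leq 4$, we have $c_p + c_q \geq 4$, with equality only if $p$ and $q$ are twins.
The sum of $c_p + c_q$ over the four vertices $a \in L$ is the left-hand side of~\eqref{eq:16}.
Hence equality holds for every $a$.
Thus $p$ and $q$ are twins and $c_p = c_q = 2$.
In particular, $p$ has a neighbor $a' \in L \setminus \{a\}$.
This vertex is adjacent to $x,y,p,q$, so it is a twin of $a$.
\end{proof}

\begin{lem} \label{lem:quot}
A connected $4$-regular graph whose vertex set is partitioned into pairs of twins is a doubled cycle.
\end{lem}

\begin{proof}
Twins are not adjacent, and two pairs are joined by all four possible edges or by none.
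Hence every pair is joined to exactly two others, and by connectivity the pairs form a single cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{M1}]
Let $\G$ be a connected walk-regular graph with valency $k$ that admits perfect state transfer.
If $k \leq 2$, then $\G$ is $K_2$ or a cycle.
The case $k = 3$ is excluded by Theorem~\ref{M3}~(i).
If $k \geq 4$, then Lemmas~\ref{lem:twin} and~\ref{lem:four} show that $k=4$, that $\G$ has a pair of twins, and that the constant diagonal of $A^4$ is $48$.
By Lemmas~\ref{lem:spread} and~\ref{lem:quot}, $\G$ is a doubled cycle.
Both directions of the theorem now follow from Lemma~\ref{lem:list} and the remark on $K_2$ before it.
\end{proof}

A graph is \emph{strongly walk-regular} if, for some $j \geq 2$, the matrix $A^j$ is a linear combination of $I$, $A$ and the all-ones matrix.
Following~\cite{KSYY}, we call such a graph \emph{genuine} if it is connected and regular with exactly four distinct eigenvalues.
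This is the case left open in~\cite{KSYY}.
It is proved there that a genuine strongly walk-regular graph of valency $k$ can admit perfect state transfer only if its distinct adjacency eigenvalues are $k, \frac k2, 0, -\frac k2$.

\begin{cor} \label{cor:drg}
The distance-regular graphs that admit perfect state transfer are $K_2$, the even cycles and $K_{2,2,2}$.
No genuine strongly walk-regular graph admits perfect state transfer.
\end{cor}

\begin{proof}
The graphs $K_2$, $C_{2l}$ and $\DC{3} = K_{2,2,2}$ are distance-regular.
For $l \geq 5$, two vertices at distance $2$ in $\DC{l}$ may have either $2$ or $4$ common neighbors, so this graph is not.
The first claim follows from Theorem~\ref{M1}.

A connected regular graph with four distinct eigenvalues is walk-regular~\cite{vD}.
So it suffices to check that no graph in Theorem~\ref{M1} has the distinct eigenvalues $k, \frac k2, 0, -\frac k2$.
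The bipartite ones have the eigenvalue $-k$, the graph $K_{2,2,2}$ has only three distinct eigenvalues, and $\DC{l}$ with odd $l \geq 5$ has the irrational eigenvalue $4\cos\frac{2\pi}{l}$.
\end{proof}

\section{Graphs with perfect state transfer from every vertex}

Without walk-regularity, the identity \eqref{eq:tr1} cannot be read at a single vertex.
We therefore estimate the whole trace.
Throughout this section, $\G$ is a connected graph with minimum degree $\delta$, and $Z = T_\tau(P)$ is a permutation matrix other than $I$.
Write $Ze_x = e_{z(x)}$.
Since $Z$ is symmetric and commutes with $P$, the map $z$ is an involution and $P_{z(u),z(v)} = P_{u,v}$.
For $x \in V$, put
\[ a_x = (P^2)_{x,x}, \qquad b_x = (P^2)_{x,z(x)}, \qquad n_x = |\{x, z(x)\}|. \]
We have $a_{z(x)} = a_x = \sum_{u \sim x} (\deg x \deg u)^{-1}$.
Together with the Cauchy--Schwarz inequality, this gives
\begin{equation} \label{eq:ab}
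0 \leq b_x \leq a_x \leq \frac1\delta,
\end{equation}
and $b_x = a_x$ holds only if $Pe_x = Pe_{z(x)}$.

\begin{lem} \label{lem:count}
We have $\displaystyle \tr(ZP^4) \geq \sum_{x \in V} 2 n_x b_x (a_x - \delta^{-2})$.
\end{lem}

\begin{proof}
Define the weight of a walk as the product of the entries of $P$ along its edges.
Then $\tr(ZP^4)$ is the total weight of the set $\MC{W}$ of walks $(u_0,u_1,u_2,u_3,u_4)$ with $u_4 = z(u_0)$.
For $i \in \{0,1\}$, let $\MC{W}_i$ consist of the walks in $\MC{W}$ with $u_{i+2} \in \{u_i, z(u_i)\}$.

Fix $u_0 = x$ and one of the $n_x$ choices of $u_2 \in \{x,z(x)\}$.
One of the halves $(u_0,u_1,u_2)$ and $(u_2,u_3,u_4)$ then runs from $x$ to $z(x)$, and the other is closed.
These walks have total weight $a_xb_x$, so $\MC{W}_0$ has weight $\sum_x n_xa_xb_x$.
The map
\[ (u_0,u_1,u_2,u_3,u_4) \mapsto (u_1,u_2,u_3,u_4,z(u_1)) \]
is a weight-preserving permutation of $\MC{W}$ that sends $\MC{W}_1$ onto $\MC{W}_0$.
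Hence $\MC{W}_1$ has the same weight as $\MC{W}_0$.

For a walk in $\MC{W}_0 \cap \MC{W}_1$, fix $u_0 = x$, the vertex $u_2$, and the half from $x$ to $z(x)$.
The condition $u_3 \in \{u_1, z(u_1)\}$ leaves at most two choices for the other half, each of weight at most $\delta^{-2}$.
So $\MC{W}_0 \cap \MC{W}_1$ has weight at most $\sum_x 2n_xb_x\delta^{-2}$.
The claim follows by inclusion and exclusion.
\end{proof}

\begin{thm} \label{thm:perm}
If $\delta \geq 4$, then $\delta = 4$.
If moreover $\G$ is regular, then $\G$ is a doubled cycle.
\end{thm}

\begin{proof}
By~\eqref{eq:ab}, every diagonal entry $2a_x - 1$ of $T_2(P)$ is negative.
Hence $\tr T_2(P) < 0 \leq \tr(ZP)$, and
\[ \tr(Z\,T_2(P)) - \tr T_2(P) = \sum_{x \,:\, z(x) \neq x} (2b_x - 2a_x + 1) > 0. \]
So \eqref{eq:tr1} can hold only with $s = 4$.
Using $\tr Z = \sum_x (2-n_x)$ and Lemma~\ref{lem:count}, we obtain
\begin{equation} \label{eq:F}
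0 = \tr(Z\,T_4(P)) - \tr T_2(P) \geq \sum_{x \in V} F_x,
\end{equation}
where
\[ F_x = 16 n_x b_x(a_x - \delta^{-2}) - 8b_x - 2a_x + 3 - n_x. \]

First, let $z(x) = x$.
Then $n_x = 1$ and $b_x = a_x$, so
\[ F_x = 16a_x^2 - (10 + 16\delta^{-2})a_x + 2 \geq 16a_x^2 - 11a_x + 2 > 0, \]
because $11^2 < 128$.

Next, let $z(x) \neq x$.
Then $F_x = 1 - 2a_x - b_x(8 + 32\delta^{-2} - 32a_x)$, and the factor in parentheses is positive since $a_x \leq \frac14$.
By~\eqref{eq:ab},
\begin{equation} \label{eq:moved}
F_x \geq 32a_x^2 - (10 + 32\delta^{-2})a_x + 1,
\end{equation}
with equality only if $b_x = a_x$.

If $\delta \geq 5$, then $(10 + 32\delta^{-2})^2 \leq 11.28^2 < 128$, so the right-hand side of \eqref{eq:moved} is positive.
Then every $F_x$ is positive, contrary to~\eqref{eq:F}.
Hence $\delta = 4$.

If $\G$ is $4$-regular, then $a_x = \frac14$ and the right-hand side of \eqref{eq:moved} is $0$.
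So \eqref{eq:F} forces $z(x) \neq x$ and $b_x = a_x$ for every $x$.
Thus $x$ and $z(x)$ are always twins, and Lemma~\ref{lem:quot} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{M2}]
By Lemma~\ref{lem:perm}, the assumptions of this section hold for some $\tau$.
Theorem~\ref{thm:perm} gives $\delta \leq 4$.
If $\G$ is regular, then its valency is not $3$ by Theorem~\ref{M3}~(i), so $\G$ is $K_2$, a cycle or a doubled cycle.
Lemma~\ref{lem:list} leaves exactly the graphs in Theorem~\ref{M1}.
\end{proof}

\section{Regular graphs with valency $12$}

We finally show that regularity alone is not enough in Theorem~\ref{M1}.
The idea is to start from the random walk on a path and to replace a terminal segment of length $3$ by two branches.
The branches correspond to the factors of $T_3(t) = t(4t^2-3)$, as in Foster's synthesis of electrical networks by partial fractions~\cite{F}.
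This preserves the eigenvalues, and the branch for the factor $t$ can be realized by just two vertices.
The proof below is a direct verification.

Let $l \geq 5$ be odd.
Take disjoint sets $W_0, W_1, \dots, W_l$ with
\[ W_0 = \{x,y\}, \qquad |W_2| = 16, \qquad |W_l| = 6, \qquad |W_i| = 12 \quad \text{otherwise.} \]
Their union has $12l$ elements.
Let $\G_l$ be the graph on this union with the edges given in Table~\ref{tab:12}.
The last two columns give the number of neighbors in $W_j$ of a vertex of $W_i$, and vice versa.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$(i,j)$ & Bipartite graph between $W_i$ and $W_j$ & $W_i \to W_j$ & $W_j \to W_i$ \\ \hline \hline
$(0,3)$ & $K_{2,12}$ & $12$ & $2$ \\ \hline
$(1,2)$ & bipartite complement of $4K_{3,4}$ & $12$ & $9$ \\ \hline
$(2,3)$ & $4K_{4,3}$ & $3$ & $4$ \\ \hline
$(i,i+1)$, $3 \leq i \leq l-2$ & $2K_{6,6}$ & $6$ & $6$ \\ \hline
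$(l-1,l)$ & $K_{12,6}$ & $6$ & $12$ \\ \hline
\end{tabular}
\caption{The edges of $\G_l$, where $mH$ denotes $m$ disjoint copies of $H$} \label{tab:12}
\end{table}

The table shows that $\G_l$ is $12$-regular.
It is connected, since every vertex is joined by a path to $W_3$, which is the neighborhood of $x$.

\begin{lem} \label{lem:eig}
Let $t = \cos\frac{j\pi}{l}$ with $j \in \{0,1,\dots,l\}$.
Let $f_t$ be the vector that takes the value $4t^2-3$ on $W_0$, the value $t$ on $W_1$, the value $t^2$ on $W_2$, and the value $T_i(t)$ on $W_i$ for $3 \leq i \leq l$.
Then $f_t$ is an eigenvector of $P = A/12$ with eigenvalue $t$.
\end{lem}

\begin{proof}
The vector is nonzero because $T_l(t) = \pm 1$.
Writing $T_i$ for $T_i(t)$, we compute the entries of $Af_t$:
\begin{align*}
&\text{on } W_0: & 12T_3 &= 12t(4t^2-3), \\
&\text{on } W_1: & 12t^2 &= 12t \cdot t, \\
&\text{on } W_2: & 9t + 3T_3 &= 12t \cdot t^2, \\
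&\text{on } W_3: & 2(4t^2-3) + 4t^2 + 6T_4 &= 6T_2 + 6T_4 = 12t\,T_3, \\
&\text{on } W_i \ (4 \leq i < l): & 6T_{i-1} + 6T_{i+1} &= 12t\,T_i, \\
&\text{on } W_l: & 12T_{l-1} &= 12t\,T_l.
\end{align*}
The last line holds because $\cos(l-1)\theta = \cos\theta\cos l\theta$ when $\sin l\theta = 0$.
Hence $Af_t = 12t f_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{M3}~\textup{(ii)}]
The vectors that are constant on every $W_i$ form a space of dimension $l+1$.
The $l+1$ eigenvectors in Lemma~\ref{lem:eig} have distinct eigenvalues, so they are a basis of this space.
Each of these eigenvalues satisfies $T_{2l}(t) = 1$.
Since $e_x + e_y$ lies in the space, we obtain
\[ T_{2l}(P)(e_x + e_y) = e_x + e_y. \]
On the other hand, $x$ and $y$ are twins, so $P(e_x - e_y) = 0$.
As $l$ is odd, $T_{2l}(0) = -1$, and hence
\[ T_{2l}(P)(e_x - e_y) = -(e_x - e_y). \]
Adding the two equalities gives $T_{2l}(P)e_x = e_y$.
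By Theorem~\ref{pst}, perfect state transfer occurs from $x$ to $y$ at time $2l$.

Suppose that it occurs from $x$ to $y$ at time $\tau$, and let $t = \cos\frac{\pi}{l}$.
Taking the inner product of $T_\tau(P)e_x = e_y$ with $f_t$ gives $T_\tau(t)(4t^2-3) = 4t^2-3$.
Since $l \neq 6$, we have $4t^2 \neq 3$.
Therefore $\cos\frac{\tau\pi}{l} = 1$, that is, $2l \mid \tau$.
\end{proof}

Thus the valencies $1$, $2$, $4$ and $12$ occur among regular graphs that admit perfect state transfer, and no odd valency greater than $1$ does.
We have not determined which other even valencies occur, nor whether there are infinitely many.

\end{document}
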